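\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[The image of the cactus group on standard Young tableaux]{The image of the cactus group on standard Young tableaux: structure, expansion and diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\syt}{\mathrm{SYT}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathbb{F}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\begin{document}

\begin{abstract}
Liao and Rybnikov proved that the cactus group $C_n$ permutes the standard Young tableaux of a shape $\lambda$ as the alternating or the symmetric group, provided that $\lambda$ is neither a hook nor self-transpose. We determine the image of $C_n$ for all shapes simultaneously, and we make the result quantitative. Self-transpose shapes give Coxeter groups of type $D$ or their even subgroups, and non-hook shapes that differ up to transposition are independent apart from signs. The Bender--Knuth involutions generate the whole image with spectral gap $n^{-O(1)}$, so random words of length $k\,n^{O(1)}$ equidistribute $k$-tuples of tableaux for every $k$. Finally, we find the diameter up to a constant factor. For a non-hook shape with $N\ge n^{C}$ tableaux, it is $\Theta(N\log N)$ in the Bender--Knuth generators and $\Theta(N\log N/\log n)$ in the cactus generators.
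\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

\subsection{Cactus group}
The \emph{cactus group} $C_n$ has one involutive generator $s_{[i,j]}$ for each interval $1\le i<j\le n$. Generators attached to disjoint intervals commute, and conjugation by $s_{[i,j]}$ reflects the subintervals of $[i,j]$. The group acts on tensor products of crystals \cite{HK}. In particular, it acts on the set $\Y_n$ of all standard Young tableaux with $n$ boxes, with $s_{[1,j]}$ acting as the Sch\"utzenberger involution on the entries $1,\dots,j$.

We denote by $G_n$ the image of $C_n$ in $\Sym(\Y_n)$, and by $G_\lambda$ its image on the set $\syt(\lambda)$ of tableaux of shape $\lambda$. By \cite{BK,CGP}, these groups are also generated by the \emph{Bender--Knuth involutions} $t_1,\dots,t_{n-1}$. Here $t_i$ exchanges the entries $i$ and $i+1$ unless their boxes are adjacent.

\subsection{Earlier work on the action}
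Vershik and Tsilevich \cite{VT} studied the groups $G_\lambda$ from the point of view of graded graphs. Their computer experiments pointed to symmetric and alternating groups, and to type $D$ for self-transpose shapes. The analogous groups for arbitrary posets were studied in \cite{CHK}.

The main general result is due to Liao and Rybnikov \cite[Theorem B]{LR}: if $\lambda$ is not a hook and $\lambda\ne\lambda^T$, then $G_\lambda$ is $A_N$ or $S_N$, where $N=|\syt(\lambda)|$. They prove $3$-transitivity on triples of possibly different shapes and then use the classification of $3$-transitive groups. For self-transpose shapes they find the orbits on pairs. Their argument does not identify $G_n$, or $G_\lambda$ for $\lambda=\lambda^T$, and it gives no estimate for the number of moves needed.

\subsection{Main results}
Let $\lambda$ be a non-hook partition of $n\ge5$, and let $N=|\syt(\lambda)|$. If $\lambda\ne\lambda^T$, put $W_\lambda=S_N$. If $\lambda=\lambda^T$, the permutations of $\syt(\lambda)$ that commute with transposition are the signed permutations of $N/2$ pairs. In this case $W_\lambda$ is the subgroup of those with an even number of sign changes, which is the Coxeter group of type $D_{N/2}$. In both cases $W_\lambda^+$ denotes the even subgroup of the Coxeter group $W_\lambda$. All products over $\lambda$ run over the non-hook partitions of $n$ up to transposition.

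\medskip
\noindent\textbf{Theorem A.} \emph{Let $n\ge5$. Then $G_n$ is a subgroup of $S_{n-1}\times\prod_\lambda W_\lambda$, where $S_{n-1}$ is the image on hook shapes, and
\[
[G_n,G_n]=A_{n-1}\times\prod_\lambda W_\lambda^+ .
\]
Thus $G_n$ consists exactly of the tuples whose vector of signs lies in the group generated by the sign vectors of $t_2,\dots,t_{n-1}$. In particular, $G_\lambda$ is $W_\lambda$ or $W_\lambda^+$ for every non-hook $\lambda$.}
\medskip

The sign vectors are given explicitly by \eqref{eq:signs}. Theorem A contains \cite[Theorem B]{LR}, and its proof does not use the classification of finite simple groups. The next two theorems make it effective.

\medskip
\noindent\textbf{Theorem B.} \emph{There is an absolute constant $C$ with the following property. For $n\ge3$, in every unitary representation of $G_n$ without nonzero invariant vectors, the operator $\frac1{n-1}(t_1+\dots+t_{n-1})$ has norm at most $1-n^{-C}$.}
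\medskip

\noindent\textbf{Remark.} An orbit of $k$-tuples of tableaux has at most $(n!)^k$ elements. So a random word of length $n^{O(1)}(k+\log\frac1\epsilon)$ in the $t_i$ makes any $k$-tuple $\epsilon$-close to uniform on its orbit, in total variation. In the situation of \cite{LR}, for every $k\le N-2$, any $k$ distinct tableaux can be carried to any other $k$ distinct tableaux by $k\,n^{O(1)}$ moves.

\medskip
\noindent\textbf{Theorem C.} \emph{There is an absolute constant $C$ such that the following holds, with absolute implied constants.
\begin{enumerate}
\item Let $\lambda\vdash n$ be a non-hook shape with $N=|\syt(\lambda)|\ge n^C$. The diameter of $G_\lambda$ is $\Theta(N\log N)$ with respect to the $t_i$, and $\Theta(N\log N/\log n)$ with respect to the $s_{[i,j]}$.
\item For $n\ge3$, the diameter of $G_n$ is $\Theta(\log|G_n|)$ with respect to the $t_i$, and $\Theta(\log|G_n|/\log n)$ with respect to the $s_{[i,j]}$.
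\end{enumerate}}
\medskip

The condition $N\ge n^C$ excludes only a bounded number of shapes for each $n$, by Lemma~\ref{le:sizes}. So for all the other non-hook shapes, the cactus group reaches every element of its image as fast as counting allows.

The strategy is to treat the first five or six entries of a tableau as a small register. We show that a short word can permute this register conditionally on the positions of the remaining entries, and that any permutation can be routed through the register.

Several ideas come from elsewhere. Conditions are combined by Barrington's commutator method \cite{Bar}. The use of $SL_3(\F_2)^s$ as a quotient of a Kazhdan group follows Kassabov \cite{Kas}. The model for Theorem B is the spectral gap for random reversible circuits in \cite{CHH}. The routing arguments adapt \cite{ACG,Ben,Val}, and the saving of $\log n$ in Theorem C uses Lupanov's method \cite{Lup}. For specially chosen generators, alternating groups were known to have logarithmic diameter \cite{BKL} and to be expanders \cite{Kas}. Here the generators are prescribed.

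\subsection{Organization of the paper}
Section~\ref{se:prelim} collects facts about tableaux, and Section~\ref{se:hook} describes the constraints coming from hooks and from transposition. Theorems A, B and C are proved in Sections~\ref{se:A}, \ref{se:B} and \ref{se:C}. Section~\ref{se:further} says what remains open.

\section{Bender--Knuth involutions and cells}\label{se:prelim}

\subsection{Notation}
All tableaux are standard and drawn in the English convention. We write $f^\lambda=|\syt(\lambda)|$, and $\bar x$ for the transpose of $x$. A \emph{filling} of $\lambda/\kappa$ is a standard skew tableau with entries $|\kappa|+1,\dots,|\lambda|$. The number of fillings is $f^{\lambda/\kappa}$, and $x\cup v$ denotes $x$ extended by the filling $v$.

Products act from right to left, and $t_1=1$. The \emph{length} of an element is its word length in the $t_i$. Its \emph{cactus length} is its word length in the $s_{[i,j]}$. For $m\le n$ we regard $G_m$ as the subgroup of $G_n$ generated by $t_1,\dots,t_{m-1}$; it acts on the first $m$ entries.

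An \emph{edge} is a pair $\{x,t_ix\}$ with $t_ix\neq x$. The edges make $\syt(\lambda)$ a connected graph \cite[Theorem 2.1]{LR}.

\subsection{Sch\"utzenberger involutions and slides}
We use the following standard facts; see \cite{BK,Hai,Sta}.

Put $\partial_j=t_j\cdots t_1$. Then $s_{[1,j+1]}=\partial_1\cdots\partial_j$. Hence $s_{[1,j]}$ has length $O(n^2)$, and
\begin{equation}\label{eq:slide}
t_jt_{j-1}\cdots t_i=\partial_j\partial_{i-1}^{-1}\quad\text{has cactus length at most }4 .
\end{equation}

Call $j$ a \emph{descent} if $j+1$ lies in a lower row than $j$. On fillings with entries $a+1,\dots,n$, the word $\partial=t_{n-1}\cdots t_{a+1}$ is jeu de taquin promotion. So for $a<j\le n-2$, the entry $j$ is a descent of $\partial u$ if and only if $j+1$ is a descent of $u$.

Let $d_i$ be the elementary dual equivalence on the entries $i-1,i,i+1$. If $i-1$ lies between $i$ and $i+1$ in the row reading word, then $d_i$ exchanges $i$ and $i+1$. The Sch\"utzenberger involution reverses the order of the $d_j$, so
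\begin{equation}\label{eq:dual}
s_{[1,i+1]}\,d_i\,s_{[1,i+1]}=d_2=t_2 .
\end{equation}

Finally, suppose that the box $b$ contains $j$. If $b$ is a corner of the shape of the first $l\ge j$ entries, then $t_{l-1}\cdots t_j$ puts $l$ in $b$. If $b$ can be added to the shape of the first $l-1<j$ entries, then $t_l\cdots t_{j-1}$ puts $l$ in $b$. In both cases every factor acts nontrivially. We call these words \emph{slides}.

\subsection{Cells}
Let $\alpha$ be one of the shapes $(3,2)$, $(4,2)$, $(3,3)$, and let $a=|\alpha|\le n$. Let $U$ be the set of all fillings of all the shapes $\lambda/\alpha$ with $\lambda\vdash n$. The \emph{cell} of $u\in U$ is
\[
C(u)=\{x\cup u: x\in\syt(\alpha)\}.
\]
Since $\alpha\ne\alpha^T$, the cells and their transposes are pairwise disjoint.

\begin{lemma}\label{le:edge}
There is a set $\mathcal S$ of at most $n^5$ words of length $O(n^2)$ such that every edge whose shape contains $\alpha$ is mapped into a cell by some $g\in\mathcal S$.
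\end{lemma}

\begin{proof}
Let $\{x,t_ix\}$ be such an edge, and let $\kappa$ be the shape of its first $i-1$ entries. The boxes of $i$ and $i+1$ can both be added to $\kappa$, and they lie in different rows. Take the row of $\kappa$ just above the lower of these two boxes. Its last box is a corner of $\kappa$ and lies between the two boxes in the reading order.

A slide that commutes with $t_i$ puts $i-1$ in this corner. The edge now has the form $\{x',d_ix'\}$. By \eqref{eq:dual}, the element $s_{[1,i+1]}$ maps it to an edge $\{y,t_2y\}$. The first three entries of $y$ have shape $(2,1)$. At most three more slides, all commuting with $t_2$, put $4,\dots,a$ into the remaining boxes of $\alpha$ in a fixed order.

The word obtained is determined by $i$ and by the starting points of at most four slides.
\end{proof}

\section{Hook shapes and self-transpose shapes}\label{se:hook}

\subsection{The ambient group}
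Let $n\ge5$. A hook tableau is determined by the subset of $\{2,\dots,n\}$ in its first row. For $i\ge2$, the involution $t_i$ acts on these subsets as the transposition $(i\ \ i+1)$. So the image of $G_n$ on hooks is $S_{n-1}$.

All the $t_i$ commute with transposition. We extend the elements of $W_\lambda$ to $\syt(\lambda)\cup\syt(\lambda^T)$ so that they commute with it too, and we let them fix all other tableaux. The reflections of $W_\lambda$ are then the permutations $(x\ y)(\bar x\ \bar y)$ with $x,y\in\syt(\lambda)$ and $y\ne x,\bar x$.

We never have $t_ix=\bar x$, because $x$ has at least three off-diagonal boxes. Hence $t_i$ acts on $\syt(\lambda)\cup\syt(\lambda^T)$ as a product of reflections, and $G_n\le S_{n-1}\times\prod W_\lambda$. For $i\ge2$, the sign of $t_i$ in $S_{n-1}$ is $-1$. Its sign in $W_\lambda$ is
\begin{equation}\label{eq:signs}
(-1)^{e_i(\lambda)}\ \text{ if }\lambda\ne\lambda^T,\qquad (-1)^{e_i(\lambda)/2}\ \text{ if }\lambda=\lambda^T,\qquad e_i(\lambda)=\sum_{\kappa,\rho}f^\kappa f^{\lambda/\rho}.
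\end{equation}
Here $\kappa\subset\rho\subset\lambda$, $|\kappa|=i-1$, and $\rho/\kappa$ consists of two non-adjacent boxes. Indeed, $e_i(\lambda)$ counts the edges of $t_i$ in $\syt(\lambda)$.

Put $K_n=\prod_\lambda W_\lambda^+$. This group is perfect. To prove Theorem A it is therefore enough to show that $K_n\le G_n$.

\subsection{Cliques}
\begin{defn*}
A \emph{clique} is a set $Z$ of tableaux of one non-hook shape with $Z\cap\bar Z=\emptyset$. The group $A(Z)\le K_n$ consists of the even permutations of $Z$, extended to $\bar Z$ by transposition. A \emph{$3$-cycle} is an element $\gamma(x,y,z)=(x\ y\ z)(\bar x\ \bar y\ \bar z)$, where $\{x,y,z\}$ is a clique.
\end{defn*}

\begin{lemma}\label{le:jordan}
Let $Z_1,\dots,Z_r\subset\syt(\lambda)$ be cliques of size at least $5$ whose intersection graph is connected. Let $Z=\bigcup Z_j$ and $H=\langle A(Z_1),\dots,A(Z_r)\rangle$. If $Z\cap\bar Z=\emptyset$, then $H=A(Z)$. Otherwise $H$ consists of all the elements of $W_\lambda^+$ supported on $Z\cup\bar Z$. In both cases all the $3$-cycles of $H$ are conjugate in $H$.
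\end{lemma}

\begin{proof}
Let $Z_0\supset Z_1$ be a maximal clique with $A(Z_0)\le H$. Suppose that $Z\not\subset Z_0\cup\bar Z_0$. By connectivity, $H$ contains a $3$-cycle $\gamma(x,y,z)$ with $x\in Z_0$ and $y\notin Z_0\cup\bar Z_0$. Choose two elements $b,b'\in Z_0\setminus\{x,z,\bar z\}$. Our $3$-cycle conjugates $\gamma(b,b',x)$ to $\gamma(b,b',y)$. Hence $A(Z_0\cup\{y\})\le H$, a contradiction. So $Z_0\cup\bar Z_0=Z\cup\bar Z$.

If each $Z_j$ lies in $Z_0$ or in $\bar Z_0$, then connectivity gives $Z=Z_0$, and $H=A(Z)$. Otherwise $H$ contains some $\gamma(x,y,\bar z)$ with $x,y,z\in Z_0$. The element $\gamma(x,y,\bar z)\gamma(x,y,z)^{-1}$ changes exactly two signs, and its conjugates under $A(Z_0)$ generate all even sign changes. So $H$ is the even subgroup of the group of type $D$ on $Z\cup\bar Z$. This case cannot occur when $Z$ is a clique, since then $H\le A(Z)$.

In both cases $H$ is transitive on the ordered triples from $Z$ that form cliques. This gives the last claim.
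\end{proof}

\begin{cor}\label{co:connect}
Let $\lambda\supset\alpha$. The groups $g^{-1}A(C(u))g$, with $g\in\mathcal S$ and $u$ a filling of $\lambda/\alpha$, generate $W_\lambda^+$.
\end{cor}

\begin{proof}
By Lemma~\ref{le:edge}, the cliques $g^{-1}C(u)$ cover all the edges of the connected graph $\syt(\lambda)$. Apply Lemma~\ref{le:jordan}.
\end{proof}

A \emph{piece} is a $3$-cycle, a double transposition in some $A(Z)$, or a change of two signs in some $W_\lambda^+$ of type $D$. A piece moves at most $8$ tableaux. It is a product of at most two $3$-cycles, and these can be chosen in any group $H$ as in Lemma~\ref{le:jordan} that contains the piece.

\begin{lemma}\label{le:pieces}
Every $w\in K_n$ is a product of four elements, each of which is a product of pieces with disjoint supports. If $w$ moves $s$ tableaux, then it is a product of $O(s)$ $3$-cycles.
\end{lemma}

\begin{proof}
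We treat all shapes in parallel. In type $D$, first split off an even sign change, which is a product of disjoint pieces. What remains is an even permutation of a clique. Write it as a product $\sigma_1\sigma_2$ of two involutions with no larger support. If both are even, we are done. Otherwise choose a cycle $\tau_i$ of length $2$ in each $\sigma_i$, and use $\sigma_1\sigma_2=(\sigma_1\tau_1)(\tau_1\tau_2)(\tau_2\sigma_2)$.
\end{proof}

\section{Proof of Theorem A}\label{se:A}

\subsection{Small shapes}
\begin{lemma}\label{le:small}
We have $K_n\le G_n$ for $n=5,6,7$.
\end{lemma}

\begin{proof}
The group $G_{(3,2)}$ is transitive of prime degree $5$, and $t_3$ is a transposition in it. So $G_{(3,2)}=S_5$. The image $S_4$ on hooks is solvable, so the last term of the derived series of $G_5$ is $K_5$.

Now let $n=6$, and then $n=7$. Up to transposition, the non-hook shapes are as follows.
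\[
\begin{array}{c|ccc|cccc}
\lambda&(3,3)&(4,2)&(3,2,1)&(5,2)&(4,3)&(4,2,1)&(3,3,1)\\ \hline
\alpha&(3,2)&(3,2)&(3,2)&(4,2)&(4,2)&(4,2)&(3,3)\\
W_\lambda^+&A_5&A_9&2^7{\rtimes}A_8&A_{14}&A_{14}&A_{35}&A_{21}
\end{array}
\]
In each column $\lambda/\alpha$ has a single filling $u$, and $W_\alpha^+\le G_{n-1}$ acts on $\syt(\lambda)\cup\syt(\lambda^T)$ as $A(C(u))$. By Corollary~\ref{co:connect}, we get $G_\lambda\supset W^+_\lambda$. So the last term $P$ of the derived series of $G_n$ is a subdirect product of $A_{n-1}$ and the groups $W_\lambda^+$. It contains $K_{n-1}$.

Each factor is perfect and has a unique maximal normal subgroup. The resulting maps from $P$ onto simple groups have pairwise different kernels. This is clear from the orders, except in two cases. For $n=6$, the group $K_5$ acts trivially on hooks but not on $(3,3)$. For $n=7$, the group $W^+_{(3,3)}$ acts trivially on $(5,2)$ but not on $(4,3)$.

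It follows that, for two different factors $W$ and $W'$, the kernel of $P\to W'$ maps onto $W$. Otherwise the map from $P$ to the simple quotient of $W$ would factor through the simple quotient of $W'$. Take the iterated commutator of these kernels over all $W'\ne W$. It maps onto $W$ and trivially to the other factors. Hence $P$ is the full product.
\end{proof}

\subsection{Reading a tableau}\label{ss:tests}
Let $\alpha=(3,2)$ or $(4,2)$, let $n\ge a+2$, and assume that $K_{a+2}\le G_{a+2}$. Put $A=\Alt(\syt(\alpha))$ and
\[
\Lambda=\prod_{u\in U}A(C(u))\cong A^U .
\]
For $\pi\in A$ and $P\subset U$, let $\pi_P\in\Lambda$ have component $\pi$ on $P$ and component $1$ elsewhere.

\begin{defn*}
A subset $P\subset U$ is a \emph{test of length $\ell$} if, for every $\pi\in A$, the element $\pi_P$ lies in $G_n$ and has length at most $\ell$.
\end{defn*}

Tests obey three rules.
\begin{enumerate}
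\item[(T1)] A set defined by the positions of $a+1$ and $a+2$ is a test of length $O(1)$, since then $\pi_P\in K_{a+2}$.
\item[(T2)] If $h$ is a word in $t_{a+1},\dots,t_{n-1}$, then $h^{-1}\pi_Ph=\pi_{h^{-1}P}$.
\item[(T3)] Complements and pairwise intersections of tests of length $\ell\ge1$ are tests of length $O(\ell)$. Indeed, $\pi_{U\setminus P}=\pi_U\pi_P^{-1}$ and $[\pi_P,\sigma_Q]=[\pi,\sigma]_{P\cap Q}$, and $A$ is perfect.
\end{enumerate}

\begin{prop}\label{pr:read}
For each $i>a$ there are at most $n$ tests of length $O(n^2)$ such that, for every $u\in U$, the number of these tests containing $u$ is one less than the row of $i$ in $u$.
\end{prop}

\begin{proof}
For $a<j<n$, the entry $j$ is a descent of $u$ if and only if $a+1$ is a descent of $\partial^{\,j-a-1}u$. By (T1) and (T2), this condition is a test of length $O(n^2)$.

For $a<j\le i$, put $u_j=t_jt_{j+1}\cdots t_{i-1}u$, so that $u_i=u$ and $u_{j-1}=t_{j-1}u_j$. Let $b_j$ be the box of $j$ in $u_j$. There are three possibilities for the entries $j-1$ and $j$ of $u_j$.
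\begin{itemize}
\item They are not adjacent. Then $b_{j-1}=b_j$, and $j-1$ is a descent of exactly one of $u_j$ and $u_{j-1}$.
\item They are adjacent in a row. Then $b_{j-1}$ is in the row of $b_j$, and $j-1$ is a descent of neither.
\item They are adjacent in a column. Then $b_{j-1}$ is one row above $b_j$, and $j-1$ is a descent of both.
\end{itemize}
So the row of $i$ in $u$ equals the row of $b_{a+1}$ plus the number of $j\in[a+2,i]$ for which $j-1$ is a descent of both $u_j$ and $u_{j-1}$. Each of these conditions is a test of length $O(n^2)$, by (T2) and (T3). The box $b_{a+1}$ lies in one of the first three rows. The two conditions that its row is at least $2$, and at least $3$, are tests of length $O(n)$ by (T1) and (T2).
\end{proof}

\begin{cor}\label{co:tests}
There are $O(n^2)$ tests of length $O(n^2)$ that separate the points of $U$. Any subset of $U$ defined by prescribing the shape and the rows of some of the entries is a test of length $n^{O(1)}$. In particular, $\Lambda\le G_n$.
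\end{cor}

\begin{proof}
A filling is determined by the rows of its entries, which gives the first claim.

The condition that a sum of at most $n$ bits has a given value is expressed by a Boolean formula with binary gates and depth $O(\log n)$, by carry-save addition. So the condition ``$i$ lies in row $r$'' is a formula of depth $O(\log n)$ in the tests of Proposition~\ref{pr:read}. The same is then true of the condition ``row $r$ has a given length'', and of any conjunction of $O(n)$ such conditions. By (T3), each level of the formula multiplies the length by a constant. This proves the second claim. The third follows by taking the subset to be a single point.
\end{proof}

\subsection{End of the proof}
Let $n\ge8$ and $\alpha=(3,2)$. By Lemma~\ref{le:small} and Corollary~\ref{co:tests}, the group $G_n$ contains every $A(C(u))$. Every non-hook shape contains $\alpha$ or $\alpha^T$. So $K_n\le G_n$ by Corollary~\ref{co:connect}. This proves Theorem A. \qed

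\section{Proof of Theorem B}\label{se:B}

From now on $n\ge10$ and $\alpha=(4,2)$, so that $A\cong A_9$. Every non-hook shape contains $\alpha$ or $\alpha^T$. By Theorem A, the results of Section~\ref{ss:tests} apply.

\subsection{Routing through cells}
We need the theorem of Karzanov and Khachiyan \cite{KK}; see also \cite[Section 6]{Wil}. Consider the walk on $\syt(\lambda)$ that picks $i$ uniformly and applies $t_i$ with probability $\frac12$. The theorem says that this walk is $\epsilon$-close to uniform after $n^{O(1)}\log(f^\lambda/\epsilon)$ steps. So we can fix $\ell=n^{O(1)}$ such that, for every $\lambda\vdash n$, all $\ell$-step transition probabilities are at least $1/(2f^\lambda)$.

\begin{prop}\label{pr:route}
Every element of $K_n$ is a product of $n^{O(1)}$ elements of the groups $g^{-1}\Lambda g$, $g\in\mathcal S$. Every $3$-cycle has length $n^{O(1)}$.
\end{prop}

\begin{proof}
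By Lemma~\ref{le:pieces}, it is enough to treat a product of pieces with disjoint supports.

\textbf{Step 1: one piece.} Let $\sigma\in W_\lambda^+$ be a piece, with $\lambda\supset\alpha$. Choose $z\in\syt(\lambda)$ uniformly at random. From each $x\in\syt(\lambda)$ moved by $\sigma$, run the walk for $\ell$ steps, conditioned to end at $z$. Cover every edge used by a clique $g^{-1}C(u)$, as in Lemma~\ref{le:edge}. Let $Z_\sigma$ be the union of these cliques and of their transposes. Then $|Z_\sigma|\le144\ell$.

By Lemma~\ref{le:jordan}, the group $H$ generated by the corresponding groups $g^{-1}A(C(u))g$ contains $\sigma$. It acts transitively by conjugation on its $3$-cycles, of which there are at most $|Z_\sigma|^3$. Some of these lie in the generating groups. So every $3$-cycle of $H$, and hence also $\sigma$, is a product of $O(\ell^3)$ elements of the generating groups. Each factor has length $n^{O(1)}$ by Corollary~\ref{co:tests}. This proves the second claim.

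\textbf{Step 2: overlaps.} Make these random choices independently for all the pieces. By the choice of $\ell$, a given path from $x$ has at most twice the probability that it has for the unconditioned walk. The starting points are distinct, and the walk is doubly stochastic. So the expected number of visits to any given tableau, summed over all paths, is at most $2(\ell+1)$.

A given tableau lies in $Z_\sigma$ only if a path of $\sigma$ visits one of at most $18n^5$ specific tableaux. By independence, the expected number of pieces $\sigma'\ne\sigma$ such that $Z_{\sigma'}$ meets $Z_\sigma$ is at most
\[
D=144\ell\cdot18n^5\cdot2(\ell+1).
\]
So for some outcome the intersection graph of the $Z_\sigma$ has average degree at most $D$. By Tur\'an's theorem, at least a fraction $1/(D+1)$ of the pieces then have pairwise disjoint sets $Z_\sigma$. Remove these pieces and repeat. This splits all the pieces into $O(D\log|\Y_n|)=n^{O(1)}$ classes, with disjoint sets $Z_\sigma$ inside each class.

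\textbf{Step 3: one class.} Carry out the factorizations of Step 1 simultaneously for all the pieces in a class. At each of the $O(\ell^3)$ stages, the factors have disjoint supports. Collecting them according to $g$, we see that their product is a product of at most $|\mathcal S|$ elements of the groups $g^{-1}\Lambda g$.
\end{proof}

\begin{lemma}\label{le:coset}
Every coset of $K_n$ in $G_n$ contains an element of length $O(n^2)$.
\end{lemma}

\begin{proof}
A word of length less than $n$ has any prescribed sign vector that occurs in $G_n$. By Theorem A, what remains modulo $K_n$ is an element of $A_{n-1}$. It is a commutator of two elements of $S_{n-1}$, each of length $O(n^2)$.
\end{proof}

\subsection{The spectral gap}
We use the following result.

\begin{thm}[Ershov and Jaikin-Zapirain, {\cite[Section 6]{EJ}}]\label{th:EJ}
Let $R$ be a ring generated by $x_0=1,x_1,\dots,x_d$. The Kazhdan constant of $EL_3(R)$ with respect to the elementary matrices $e_{ij}(x_m)$ is at least $c_0/\sqrt{d+1}$, where $c_0>0$ is absolute.
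\end{thm}

Consequently, if a vector is moved by at most $\delta$ by each of these generators, then it lies within $O(\delta\sqrt{d+1})$ of an invariant vector. So every element of $EL_3(R)$ moves it by $O(\delta\sqrt{d+1})$.

\begin{proof}[Proof of Theorem B]
Let $v$ be a unit vector in a representation without invariant vectors. Put $\|g\|_v=\|gv-v\|$ and $\epsilon=\max_i\|t_i\|_v$. The function $\|\cdot\|_v$ is subadditive on $G_n$.

The action on the seven nonzero vectors of $\F_2^3$ embeds $\Gamma=SL_3(\F_2)$ in $A$. The ring $R=\F_2^U$ is generated by $1$ and the indicator functions of the $O(n^2)$ separating tests from Corollary~\ref{co:tests}. We have $EL_3(R)=\Gamma^U\le\Lambda$. Its generators $e_{ij}(1_P)$ have the form $\pi_P$, so they have length $O(n^2)$. By Theorem~\ref{th:EJ}, we get $\|g\|_v=O(n^3\epsilon)$ for all $g\in\Gamma^U$.

The simple group $A$ is a product of boundedly many conjugates of $\Gamma$. So $\Lambda$ is a product of boundedly many conjugates of $\Gamma^U$ by elements $\pi_U$, which have bounded length. Hence $\|g\|_v=O(n^3\epsilon)$ for all $g\in\Lambda$.

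Proposition~\ref{pr:route} and Lemma~\ref{le:coset} now give $\|g\|_v\le n^{O(1)}\epsilon$ for every $g\in G_n$. The average of the vectors $gv$ is zero, so $\epsilon\ge n^{-O(1)}$. For $M=\frac1{n-1}\sum t_i$ we obtain
\[
1-\langle Mv,v\rangle=\frac1{2(n-1)}\sum_i\|t_i\|_v^2\ge n^{-O(1)} .
\]
Since $t_1=1$, the spectrum of $M$ is at least $-1+\frac2{n-1}$. This proves the theorem for $n\ge10$. For the finitely many smaller $n$ the norm is less than $1$, and we enlarge $C$.
\end{proof}

\section{Proof of Theorem C}\label{se:C}

We treat both generating sets at once. In this section $|g|$ is either the length, and then $\theta=1$, or the cactus length, and then $\theta=1/\log n$. By \eqref{eq:slide}, the cactus length is at most four times the length. The main step is the following.

\begin{prop}\label{pr:upper}
There is an absolute constant $C_0$ with the following property. If $\lambda\vdash n$ is not a hook and $N=f^\lambda\ge n^{C_0}$, then every $w\in W_\lambda^+$, as an element of $G_n$, satisfies $|w|=O(\theta N\log N)$.
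\end{prop}

We fix the constants in the following order. Let $c\ge1$ be an integer such that the tests of Corollary~\ref{co:tests}, and the $3$-cycles of $K_m$ for $10\le m\le n$, have length at most $n^c$. By Lemma~\ref{le:pieces},
\begin{equation}\label{eq:sparse}
|g|=O(sn^c)\quad\text{if $g\in K_m$ moves $s$ tableaux of $\Y_m$.}
\end{equation}
Put $k=20(c+1)$. Let $p$ be a power of $2$ with $n^{1/20}\le p\le2n^{1/20}$, and put $q=p^k\ge n^{c+1}$. Finally, $C_0$ is taken sufficiently large. Since $N\le n^n$, this also makes $n$ large.

We obtain the optimal rate first on $q$ cells, then on blocks of about $N^{0.9}$ tableaux, and then on all of $\syt(\lambda)$.

\subsection{A family of cells}
Let $\beta$ be one of the shapes $(kp+4,k+2)$ and $(kp+4,2,1^k)$, and suppose that $\beta\subset\lambda$. Call the $kp$ numbers $k+7,\dots,|\beta|$ \emph{positions}. For a set $z$ of $k$ positions, let $T_z$ be the filling of $\beta/\alpha$ that has $z$ below the first row and all other entries in the first row.

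In $T_z$, the positions in the first row lie beyond column $k+4$. The boxes of $\beta/\alpha$ below the first row form a single row or column within the first $k+2$ columns. Therefore, if $i$ and $i+1$ are positions,
\[
t_iT_z=T_{(i\ i+1)z}.
\]
Cut the positions into $k$ consecutive segments of length $p$. Let $Z$ be the set of all $z$ that meet each segment once, so that $|Z|=q$.

\begin{lemma}\label{le:base}
Let $v$ be a filling of $\lambda/\beta$. Every element $g$ of $\prod_{z\in Z}A(C(T_z\cup v))$ satisfies $|g|=O(\theta q)$.
\end{lemma}

\begin{proof}
Let $F:Z\to A$ be a function, extended by $1$ to all sets of $k$ positions. We say that an element of $\Lambda$ \emph{realizes} $F$ if its component at $T_z\cup v$ is $F(z)$ for every set $z$ of $k$ positions. Its other components are arbitrary.

Since $A$ is perfect, there is a fixed list $\pi_1,\dots,\pi_r\in A$ such that every element of $A$ has the form
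\begin{equation}\label{eq:comm}
[a_1,\pi_1]\cdots[a_r,\pi_r],\qquad a_j\in A.
\end{equation}
The set $P$ of all the fillings $T_z\cup v$, with $z$ any set of $k$ positions, is a test of length $n^c=O(\theta q)$. Apply \eqref{eq:comm} to the components of $g$, and take commutators with the elements $(\pi_j)_P$. This removes all the unwanted components. So it is enough to realize an arbitrary $F$ by an element of length $O(q)$, and by an element of cactus length $O(q/\log n)$.

Let $y$ be a set of at most $k$ positions, and let $\pi\in A$. We need an element $\pi^{(y)}\in\Lambda$ whose component at $T_z\cup v$ is $\pi$ if $y\subset z$, and $1$ otherwise. If $y$ consists of the first $|y|$ positions, we can take it in $K_{2k+6}$, so it has bounded length by Theorem A. For general $y$, we conjugate this element by at most $k$ words of the form \eqref{eq:slide} or their inverses. So $\pi^{(y)}$ has bounded cactus length.

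\textbf{Length.} For a power of two $b\le p$, let $Z_b$ be the set of all $z$ that meet each of the first $k$ segments of length $b$ once. Let $L(b)$ be the length needed to realize an arbitrary function supported on $Z_b$. The set $Z_1$ is the single point formed by the first $k$ positions, so $L(1)=O(1)$.

Halving every segment splits $Z_b$ into $2^k$ parts. Each part is mapped onto $Z_{b/2}$ by a permutation of the first $kb$ positions, that is, by a word of length at most $(kb)^2$. Thus
\[
L(b)\le2^k\bigl(L(b/2)+2k^2b^2\bigr).
\]
Since $k\ge3$, this gives $L(p)=O(p^k)$.

\textbf{Cactus length.} By \eqref{eq:comm}, it is enough to realize $z\mapsto[F(z),\pi]$ for a fixed $\pi$. Let $s$ be the largest integer with $|A|^s\le p$, so that $s=\Theta(\log n)$. Cut the first segment into $O(p/s)$ intervals $J$ of length at most $s$.

For a function $\phi:J\to A$, consider the sets $y$ that consist of one position from each of the other $k-1$ segments. Let $Y_{J,\phi}$ be the collection of those $y$ with $F(\{j\}\cup y)=\phi(j)$ for all $j\in J$. The commutator
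\[
\Bigl[\,\prod_{j\in J}\phi(j)^{(\{j\})},\ \prod_{y\in Y_{J,\phi}}\pi^{(y)}\Bigr]
\]
realizes the function equal to $[F(z),\pi]$ for $z=\{j\}\cup y$ with $j\in J$ and $y\in Y_{J,\phi}$, and equal to $1$ elsewhere. Its cactus length is $O(s+|Y_{J,\phi}|)$. The product over all $J$ and $\phi$ realizes $[F,\pi]$, and it has cactus length
\[
O\bigl((p/s)(sp+p^{k-1})\bigr)=O(q/\log n).\qedhere
\]
\end{proof}

\subsection{Many copies of one set}
The next lemma is an even version of the Bene\v s network \cite{Ben}.

\begin{lemma}\label{le:benes}
For a finite set $B$ with $|B|\ge2$, the group $\Alt(B)$ is a product of $O(\log|B|)$ subgroups, each of which is a direct product of alternating groups on disjoint subsets of size at most $9$.
\end{lemma}

\begin{proof}
Let $|B|>9$. Write $B=B_1\sqcup B_2$ with $|B_1|-|B_2|\in\{0,1\}$, and match $B_2$ into $B_1$. Let $E$ be the group generated by the transpositions $\tau_1,\tau_2,\dots$ of matched pairs. Then
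\[
\Sym(B)=E\,(\Sym(B_1)\times\Sym(B_2))\,E .
\]
Indeed, given a permutation $\sigma$, the union of the matching and of its preimage under $\sigma$ is a bipartite graph. A two-colouring of this graph tells each point which half to pass through. If $|B|$ is odd, add a fixed dummy point to $B_2$ and let it pass through $B_2$.

Let $\tau_1=(b_1\ b_2)$ with $b_i\in B_i$, and choose another point $b_i'\in B_i$. Let $E^+$ be the even part of $E$, and let $A'=\Alt\{b_1,b_1',b_2,b_2'\}$. Correcting parities with $\tau_1$, $(b_1\ b_1')$ and $(b_2\ b_2')$, we obtain
\[
\Alt(B)=E^+A'\,(\Alt(B_1)\times\Alt(B_2))\,A'E^+ .
\]
Every element of $E^+$ is a product of some of the $\tau_j\tau_{j+1}$. Separating odd and even $j$, we see that $E^+$ lies in a product of two subgroups of the required kind. Now apply induction to $B_1$ and $B_2$ in parallel.
\end{proof}

\begin{lemma}\label{le:batch}
Let $\beta\subset\rho\subset\lambda$ with $\rho\ne\rho^T$. Let $B\subset\syt(\rho)$ with $|B|\ge q$, and let $V$ be a set of fillings of $\lambda/\rho$. Write $B\cup v=\{x\cup v:x\in B\}$. Then every $g\in\prod_{v\in V}A(B\cup v)$ satisfies
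\[
|g|=O\bigl(|B|\log|B|\,(\theta|V|+n^c)\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:benes}, the group $\Alt(B)$ is a product of $O(|B|\log|B|/q)$ subgroups $E$, each a direct product of at most $q$ alternating groups on disjoint sets of size at most $9$. These subgroups do not depend on $g$ or on $v$.

Fix a filling $v_0$ of $\rho/\beta$. For each $E$, choose $h\in W_\rho^+$ that moves $O(q)$ tableaux and maps these sets into distinct cells $C(T_z\cup v_0)$ with $z\in Z$. By \eqref{eq:sparse}, we have $|h|=O(qn^c)$. Conjugation by the single element $h$ takes $E^V$ into
\[
\prod_{v\in V}\prod_{z\in Z}A(C(T_z\cup v_0\cup v)).
\]
So by Lemma~\ref{le:base}, every element $e$ of $E^V$ satisfies $|e|=O(\theta q|V|+qn^c)$. It remains to sum over $E$.
\end{proof}

\subsection{Blocks}
\begin{lemma}\label{le:sizes}
Let $\lambda\vdash n$ have first row at least as long as its first column, and put $d=n-\lambda_1$. Then $f^\lambda\ge2^{d/2}$. If $d\le\sqrt n$ and $n$ is large, then $f^\lambda\ge n^{d/3}$.
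\end{lemma}

\begin{proof}
Let $(i,j)$ be a box with $h=i+j-1$ maximal. Fill the $h$ antidiagonals one after another, each in an arbitrary order. This gives $f^\lambda\ge2^{n-h}$. We have $n-h\ge ij-h=(i-1)(j-1)\ge\min(i,j)-1$. Since $\lambda_1\ge\max(i,j)$, we get $d\le n-h+\min(i,j)-1\le2(n-h)$.

For the second claim, put $1,\dots,d$ in the first row. Then any $d$ of the remaining entries can go below the first row. So $f^\lambda\ge\binom{n-d}{d}\ge(\sqrt n-1)^d$.
\end{proof}

For $x\in\syt(\lambda)$, let $\kappa^{(m)}$ be the shape of its first $m$ entries. By the branching rule,
\[
f^{\kappa^{(m)}}\le f^{\kappa^{(m+1)}}\le nf^{\kappa^{(m)}}.
\]
Take the largest $m$ with $f^{\kappa^{(m)}}\le N^{0.9}$. The \emph{block} of $x$ is the set of tableaux of shape $\lambda$ that agree with $x$ in all entries greater than $m$. All tableaux in this set have the same $m$, so the blocks partition $\syt(\lambda)$.

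Every block has between $N^{0.9}/n\ge N^{0.8}$ and $N^{0.9}$ elements. Also $n^{n-m}\ge N^{0.1}$, so $n-m\ge3$. Two consecutive entries cannot both lie on the diagonal, so every block is a clique. If $\lambda=\lambda^T$, transposition permutes the blocks without fixing any of them. Let $H\le W_\lambda^+$ be the group generated by the $A(B)$, where $B$ runs over the blocks.

\begin{lemma}\label{le:blocks}
Every $g\in H$ satisfies $|g|=O(\theta N\log N)$.
\end{lemma}

\begin{proof}
Let $d$ be the number of boxes of $\lambda$ outside the longer of its first row and its first column. By Lemma~\ref{le:sizes}, the number of partitions $\kappa\subset\lambda$ is at most $ne^{O(\sqrt d)}\le nN^{0.01}$.

Let $\kappa=\kappa^{(m)}$ be the inner shape of a block. We claim that $m\ge n^{1/5}$. If $d\le\sqrt n$, this follows from $m^d\ge f^\kappa\ge N^{0.8}\ge n^{0.8d/3}$. If $d>\sqrt n$, it follows from $m^m\ge f^\kappa\ge2^{0.4\sqrt n}$.

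Since $A(B)=A(\bar B)$, we may transpose the block and assume that $\kappa_1\ge\sqrt m\ge kp+4$. From $n^{m-\kappa_1}\ge f^\kappa\ge n^{0.8C_0}$ we get $m-\kappa_1\ge(k+2)^2$. So the second row or the first column of $\kappa$ has at least $k+2$ boxes. Hence $\kappa\cup\{(2,2)\}$ contains one of the two shapes $\beta$. If $\kappa\cup\{(2,2)\}$ is self-transpose, adding one or two more boxes of $\lambda$ destroys the symmetry. We obtain a shape $\rho\ne\rho^T$, depending only on $\kappa$, with $\beta\subset\rho\subset\lambda$, $\kappa\subset\rho$ and $|\rho/\kappa|\le3$.

Fix a filling $v_\kappa$ of $\rho/\kappa$, and put $B_\kappa=\{x\cup v_\kappa:x\in\syt(\kappa)\}$. Then $|B_\kappa|\ge N^{0.8}\ge q$. A product $h$ of at most three slides in $t_{m+1},\dots,t_{n-1}$ maps the block onto a set $B_\kappa\cup v$. There are at most $n^3$ possibilities for $h$.

Group the blocks according to the pair $(\kappa,h)$, keeping one block from each transposed pair if $\lambda=\lambda^T$. Apply Lemma~\ref{le:batch} to each group. The sum of $|B_\kappa||V|$ over the groups is at most $N$. Therefore
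\[
|g|=O(\theta N\log N)+O\bigl(n^4N^{0.01}\cdot N^{0.9}n^c\log N\bigr)=O(\theta N\log N).\qedhere
\]
\end{proof}

\subsection{Three rounds suffice}
\begin{proof}[Proof of Proposition~\ref{pr:upper}]
Let $r\le nN^{0.1}$ be the number of blocks. For blocks $B$ and $B'$, put $\mu(B,B')=|B||B'|/N$.

By Theorem A, the group $G_n$ is transitive on the pairs $(x,y)$ in $\syt(\lambda)$ with $y\ne x,\bar x$. There are at least $N(N-2)$ such pairs. By Theorem B, a random word $g$ of length $n^{O(1)}$ distributes single tableaux, and such pairs, uniformly up to an error $N^{-10}$. Blocks are cliques, so
\[
\mathbb E\bigl(|B\cap gB'|-\mu(B,B')\bigr)^2\le\mu(B,B')+\frac{2\mu(B,B')^2}{N-2}+O(1)=O(N).
\]
We can therefore fix a word $g$ of length $n^{O(1)}\le N$ with
\begin{equation}\label{eq:disc}
\sum_{B,B'}\bigl||B\cap gB'|-\mu(B,B')\bigr|=O(r^2\sqrt N)=O(n^2N^{0.7}).
\end{equation}

Now let $w\in W_\lambda^+$. For each triple of blocks, give the label $(B,B',B'')$ to
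\[
\bigl\lfloor\,|B\cap w^{-1}B''|\cdot|B'|/N\bigr\rfloor
\]
elements of $B\cap w^{-1}B''$, with no element labelled twice. At most $r^3$ tableaux remain unlabelled. At most $\mu(B,B')$ labels begin with $(B,B')$, and at most $\mu(B'',B')$ labels end with $(B',B'')$. By \eqref{eq:disc}, we can erase $O(n^2N^{0.7})$ labels so that these two numbers become at most $\max(0,|B\cap gB'|-2)$ and $\max(0,|B''\cap gB'|-2)$, respectively.

We move every tableau $x$ with label $(B,B',B'')$ in three rounds. First we move it inside $B$ to a point of $B\cap gB'$. Next we move it inside $gB'$ to a point of $B''\cap gB'$. Finally we move it inside $B''$ to $wx$. The bounds above allow all three maps to be injective. They also leave two free points in every block and in every set $gB'$, so the maps extend to even permutations of these sets.

If $\lambda=\lambda^T$, we make all these choices compatibly with transposition. This is possible because transposition acts freely on the blocks and commutes with $g$ and $w$. It at most doubles the number of erased labels.

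We have found $h_1,h_3\in H$ and $h_2\in gHg^{-1}$ such that $w^{-1}h_3h_2h_1\in W_\lambda^+$ moves $O(n^3N^{0.7})$ tableaux. By \eqref{eq:sparse}, this element has length $O(n^{c+3}N^{0.7})=O(N)$. Lemma~\ref{le:blocks} bounds the $|h_j|$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
The upper bounds in (1) follow from Proposition~\ref{pr:upper}, since $W_\lambda^+$ has index at most $2$ in $G_\lambda$.

For (2) we may assume that $n$ is large. Use Lemma~\ref{le:coset}, and then treat the factors of $K_n$ one at a time. Apply Proposition~\ref{pr:upper} when $f^\lambda\ge n^{C_0}$, and \eqref{eq:sparse} otherwise. The resulting bound is
\[
O\Bigl(\theta\sum_\lambda f^\lambda\log f^\lambda\Bigr)+e^{O(\sqrt n)}.
\]
By Theorem A, the sum is $\Theta(\log|G_n|)$. It grows faster than exponentially, because $\sum_{\nu\vdash n}f^\nu\ge\sqrt{n!}$ and hooks contribute only $2^{n-1}$ to the latter sum. This gives the upper bounds in (2).

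For the lower bounds we count words. There are at most $n^{2r}$ elements of cactus length at most $r$. An element of length at most $r$ can be written as $t_{i_1}\cdots t_{i_r}$, because $t_1=1$. By commuting letters, we may assume that $i_{j+1}\le i_j+1$ for all $j$. The numbers $i_j+1-i_{j+1}$ are then nonnegative and have sum at most $r+n$. So there are at most $n2^{2r+n}$ such words. Comparing these counts with $\log|G_\lambda|=\Theta(N\log N)$ and with $\log|G_n|$ gives the lower bounds.
\end{proof}

\section{What is the exponent?}\label{se:further}

The bounds of Theorem C are sharp up to constant factors. Theorem B is sharp only up to the value of the exponent. On $\syt(n-1,1)$ the random walk moves along a path with $n-1$ vertices, crossing each edge with probability $1/(n-1)$. So the spectral gap of $G_n$ is $O(n^{-3})$. Our proof gives an exponent much larger than $3$, and we do not know the true one.

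Theorem A and formula \eqref{eq:signs} determine $G_n$ for every $n\ge5$. However, we have no closed formula for the rank of the group generated by the sign vectors, which is the abelianization of $G_n$.

\end{document}
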